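# Postnikov extensions of ring spectra from the Künneth formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dugger and Shipley classified the Postnikov extensions of a connective ring spectrum by $k$-invariants. We give a short proof. Send a map of connective spectra with $n$-connective fibre to the pair ($\pi_0$ of its source, $\pi_n$ of its fibre). By the Künneth formula, this is a monoidal functor to an ordinary category. It has an explicit right adjoint, so the adjunction passes to ring spectra. Its unit is the $k$-invariant, and its universal property gives the classification.

## 1. Introduction

Fix a connective commutative ring spectrum $R$ and an integer $n\ge 1$, and put $R_0=\pi_0R$. Let $\mathrm{Mod}$ and $\mathrm{Alg}$ be the $\infty$-categories of $R$-modules and of associative $R$-algebras. A module is *$a$-connective* if its homotopy groups vanish below degree $a$. For a map $f\colon Y\to X$, write
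$$I(f)=\pi_n\operatorname{fib}(f)=\pi_{n+1}(X,Y).$$
If $f$ is a map of algebras, then $I(f)$ is a $\pi_0Y$-bimodule. Here a bimodule over an $R_0$-algebra $A$ means an $A\otimes_{R_0}A^{\mathrm{op}}$-module.

Let $C$ be a connective $R$-algebra and $M$ a $\pi_0C$-bimodule. An *extension of $C$ of type $(M,n)$* is an algebra map $f\colon Y\to C$ whose fibre has homotopy only in degree $n$, with $I(f)\cong M$ as a bimodule over $\pi_0Y\cong\pi_0C$. The isomorphism with $M$ is not part of the data. Let $\mathcal M$ be the space ($\infty$-groupoid) of these extensions and their equivalences over $C$.

Let $K=C\vee\Sigma^{n+1}HM$ be the trivial square-zero extension, with zero section $s\colon C\to K$. We use only the following property of it.

> **(K)** The map $s$ is a morphism of $\mathrm{Alg}_{/C}$, its fibre has homotopy only in degree $n$, and $I(s)=M$ as a $\pi_0C$-bimodule.

We model $B\mathrm{Aut}(M)$ by the groupoid of $\pi_0C$-bimodules isomorphic to $M$.

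**Theorem.** *There is a homotopy fibre sequence*
$$\mathrm{Map}_{\mathrm{Alg}_{/C}}(C,K)\longrightarrow\mathcal M\xrightarrow{\ I\ }B\mathrm{Aut}(M),$$
*whose first map sends $\kappa$ to the pullback of $s$ along $\kappa$. That map induces a bijection*
$$\pi_0\mathrm{Map}_{\mathrm{Alg}_{/C}}(C,K)\big/\mathrm{Aut}(M)\;\cong\;\pi_0\mathcal M,$$
*where $\mathrm{Aut}(M)$ acts on the second summand of $K$.*

When $\pi_iC=0$ for $i\ge n$, this is the main theorem of Dugger and Shipley in its general form [DS, Theorem 8.1]. Section 4 matches the two formulations. We will not need the truncation hypothesis.

### Previous work

The $k$-invariants of ring spectra go back to Kriz and Basterra [Ba] in the commutative case, and to Lazarev [La] in the associative case.

The proof in [DS] follows the moduli-space method of Blanc, Dwyer and Goerss [BDG]. It constructs the $k$-invariant from a pushout of algebras, which it controls with a Blakers–Massey theorem for ring spectra. It then determines the moduli space of Eilenberg–Mac Lane objects by a separate argument, using nonunital algebras and derived indecomposables. Basterra and Mandell [BM, §§3–4] obtain $k$-invariants of $E_m$-algebras from a Hurewicz theorem for Quillen homology, proved with iterated bar constructions.

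The shortest route to the full classification that I know in the literature is Lurie's equivalence between $n$-small extensions and $n$-small derivations [HA, §7.4.1, Theorem 7.4.1.26]. That result is more general: it treats $E_m$-algebras and suitable fibres in degrees $n$ through $2n$. Its proof uses the identification of the stabilization of $\mathrm{Alg}_{/C}$ with bimodules, and a computation of the relative cotangent complex [HA, §§7.3.4–7.3.5].

Harpaz, Nuiten and Prasma [HNP] construct $k$-invariants for algebras over any $\infty$-operad. They put a square-zero tensor product on the tangent $\infty$-category and show that Postnikov towers, together with their $k$-invariants, are compatible with it. The idea of carrying $k$-invariants to algebras by a lax monoidal construction is taken from their work, and the tensor product (1) below is the discrete version of theirs. Balderrama and Pstrągowski [BP] construct related Postnikov squares for Malcev theories.

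### What is new

The contribution is the proof. We observe that the $k$-invariant is the unit of an adjunction whose left adjoint is monoidal and *takes values in an ordinary category*. Monoidality can therefore be checked on homotopy groups, and all higher coherence follows formally. This one adjunction gives the existence of $k$-invariants, their uniqueness, and the automorphisms of $K$.

The proof has one connectivity estimate: the tensor product of two $n$-connective modules is $2n$-connective, and $2n>n$. It forms no free algebra and no colimit of algebras. It uses no Blakers–Massey theorem, bar construction, stabilization, cotangent complex or obstruction theory. The saving is not merely a change of language, since the arguments in [HA] and [HNP] are already $\infty$-categorical.

## 2. Standard facts

For $R$-modules, $\otimes$ is the derived smash product over $R$. For ordinary $R_0$-modules, it is the ordinary tensor product over $R_0$. We use two facts about modules and two formal facts about algebra objects.

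**(F1)** If $U$ is $a$-connective and $N$ is an $R_0$-module, then
$$\pi_a\colon\mathrm{Map}_{\mathrm{Mod}}(U,\Sigma^aHN)\to\mathrm{Hom}_{R_0}(\pi_aU,N)$$
is an equivalence onto a discrete space. In particular, a module with homotopy only in degree $a$ has the form $\Sigma^aHN$ [HA, 7.1.1.13].

**(F2)** If $U$ is $a$-connective and $V$ is $b$-connective, then $U\otimes V$ is $(a+b)$-connective, and the external product $\pi_aU\otimes\pi_bV\to\pi_{a+b}(U\otimes V)$ is an isomorphism [HA, 7.2.1.23].

**(F3)** Limits of algebras are computed on underlying modules [HA, §3.2.2]. An algebra in the arrow category $\mathrm{Fun}(\Delta^1,\mathrm{Mod})$, with the pointwise tensor product, is the same thing as an arrow in $\mathrm{Alg}$ [HA, 2.1.3.4].

**(F4)** If a symmetric monoidal functor $L$ has a right adjoint $G$, then $G$ is lax symmetric monoidal and the adjunction lifts to algebra objects. On underlying objects, the two functors and the unit are the original ones [HA, 7.3.2.7 and 7.3.2.13].

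## 3. The proof

### 3.1. An adjunction for modules

Let $\mathcal W\subset\mathrm{Fun}(\Delta^1,\mathrm{Mod})$ be the full subcategory of maps $f\colon Y\to X$ between connective modules whose fibre is $n$-connective. Since $n\ge1$, such a map is an isomorphism on $\pi_0$.

Let $\mathcal P$ be the ordinary category of pairs $(A,N)$ of $R_0$-modules. It is symmetric monoidal, with unit $(R_0,0)$ and product
$$(A,N)\otimes(A',N')=\bigl(A\otimes A',\ (N\otimes A')\oplus(A\otimes N')\bigr).\tag{1}$$
Define
$$L\colon\mathcal W\to\mathcal P,\qquad L(f\colon Y\to X)=(\pi_0Y,\ I(f)).$$

**Lemma 1.** *The subcategory $\mathcal W$ contains the unit and is closed under the pointwise tensor product. The functor $L$ is symmetric monoidal.*

*Proof.* The unit is $\mathrm{id}_R$, and $L(\mathrm{id}_R)=(R_0,0)$.

Let $f\colon Y\to X$ and $f'\colon Y'\to X'$ lie in $\mathcal W$, with fibres $F$ and $F'$. The tensor product is exact in each variable, so $X\otimes X'=(Y/F)\otimes(Y'/F')$ is the total cofibre of the square
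$$\begin{array}{ccc}F\otimes F'&\longrightarrow&Y\otimes F'\\ \downarrow&&\downarrow\\ F\otimes Y'&\longrightarrow&Y\otimes Y'.\end{array}$$
Hence $\operatorname{fib}(f\otimes f')$ is the pushout of the top and left maps, and there is a cofibre sequence
$$F\otimes F'\longrightarrow(F\otimes Y')\oplus(Y\otimes F')\longrightarrow\operatorname{fib}(f\otimes f').$$
By (F2), the first term is $2n$-connective and the second is $n$-connective. Since $2n>n$, the third term is $n$-connective and the second map is an isomorphism on $\pi_n$. Thus $f\otimes f'\in\mathcal W$. By (F2) again, external products give an isomorphism
$$Lf\otimes Lf'\xrightarrow{\ \cong\ }L(f\otimes f').$$

This isomorphism is natural, associative, unital and symmetric. Indeed, elements of $\pi_0Y$ are homotopy classes of maps $\mathrm{id}_R\to f$, and elements of $I(f)$ are homotopy classes of maps $(\Sigma^nR\to0)\to f$. The external product is the tensor product of these maps. No signs occur, because at most one factor has nonzero degree. Since $\mathcal P$ is an ordinary category, there are no higher coherences to supply. ∎

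**Lemma 2.** *The functor $L$ has a right adjoint, given by*
$$G(A,N)=\bigl(HA\hookrightarrow HA\oplus\Sigma^{n+1}HN\bigr).$$
*The counit $LG\to\mathrm{id}$ is an isomorphism.*

*Proof.* The fibre of $G(A,N)$ is $\Sigma^nHN$, so $G(A,N)\in\mathcal W$ and $LG(A,N)=(A,N)$. As an arrow, $G(A,N)$ is the direct sum of $\mathrm{id}_{HA}$ and $(0\to\Sigma^{n+1}HN)$. For $f\colon Y\to X$ in $\mathcal W$, (F1) gives
$$\begin{aligned}\mathrm{Map}(f,\mathrm{id}_{HA})&\simeq\mathrm{Map}(X,HA)\simeq\mathrm{Hom}_{R_0}(\pi_0Y,A),\\ \mathrm{Map}\bigl(f,(0\to\Sigma^{n+1}HN)\bigr)&\simeq\mathrm{Map}(\operatorname{cofib}f,\Sigma^{n+1}HN)\simeq\mathrm{Hom}_{R_0}(I(f),N).\end{aligned}$$
Together these say that applying $L$ gives an equivalence
$$\mathrm{Map}_{\mathcal W}(f,G(A,N))\to\mathrm{Hom}_{\mathcal P}(Lf,(A,N)),$$
which is the required universal property. ∎

### 3.2. The adjunction for algebras

By (F3), an algebra in $\mathcal W$ is a map of connective $R$-algebras with $n$-connective fibre.

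By (1), an algebra in $\mathcal P$ is a pair $(A,N)$ with a unit $R_0\to A$ and products
$$A\otimes A\to A,\qquad N\otimes A\to N,\qquad A\otimes N\to N.$$
The axioms say exactly that $A$ is an $R_0$-algebra and $N$ is an $A$-bimodule. A morphism $(A,N)\to(A',N')$ is an algebra map $A\to A'$ together with an $A$-bimodule map $N\to N'$.

Lemmas 1 and 2 and (F4) give an adjunction
$$L\colon\mathrm{Alg}(\mathcal W)\rightleftarrows\mathrm{Alg}(\mathcal P):G.\tag{2}$$
Write $\eta$ for its unit. The monoidal structure of $L$ is the external product, so $L$ gives $\pi_0Y$ and $I(f)$ their usual ring and bimodule structures.

For an arrow $f$ in $\mathrm{Alg}_{/C}$, let $\mathrm{Sq}(f,s)$ be the space of maps $f\to s$ in the arrow category of $\mathrm{Alg}_{/C}$. Its points are commutative squares over $C$ with left side $f$ and right side $s$.

**Proposition 3.** *Let $f\colon Y\to X$ be a map of connective algebras over $C$ with $n$-connective fibre. Then*
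$$I\colon\mathrm{Sq}(f,s)\longrightarrow\mathrm{Hom}_{\pi_0Y\text{-bimod}}(I(f),M)$$
*is an equivalence, where $\pi_0Y$ acts on $M$ through $\pi_0C$.*

*Proof.* An arrow in $\mathrm{Alg}_{/C}$ is an arrow in $\mathrm{Alg}$ with a map to $\mathrm{id}_C$. Naturality of $\eta$ for the map $s\to\mathrm{id}_C$ gives a square in $\mathrm{Alg}(\mathcal W)$:
$$\begin{array}{ccc}s&\xrightarrow{\ \eta\ }&GL(s)\\ \downarrow&&\downarrow\\ \mathrm{id}_C&\xrightarrow{\ \eta\ }&GL(\mathrm{id}_C).\end{array}\tag{3}$$

We claim that it is a pullback. By (F3), this can be checked on underlying modules. By (K) and (F1), the map $s$ is split, with cofibre $\Sigma^{n+1}HM$. So the left map in (3) is the projection
$$\mathrm{id}_C\oplus G(0,M)\to\mathrm{id}_C.$$
Both $L$ and $G$ preserve finite direct sums. The map between the vertical fibres of (3) is therefore $\eta_{G(0,M)}$. This is an equivalence, because the counit is an isomorphism. The claim follows.

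Now map $f$ into (3) and use the adjunction (2). We obtain a pullback of spaces
$$\begin{array}{ccc}\mathrm{Map}_{\mathrm{Alg}(\mathcal W)}(f,s)&\xrightarrow{\ L\ }&\mathrm{Hom}_{\mathrm{Alg}(\mathcal P)}\bigl(Lf,(\pi_0C,M)\bigr)\\ \downarrow&&\downarrow\\ \mathrm{Map}_{\mathrm{Alg}(\mathcal W)}(f,\mathrm{id}_C)&\xrightarrow{\ L\ }&\mathrm{Hom}_{\mathrm{Alg}(\mathcal P)}\bigl(Lf,(\pi_0C,0)\bigr).\end{array}$$
Take vertical fibres over the structure map $f\to\mathrm{id}_C$ and its image. The left fibre is $\mathrm{Sq}(f,s)$, and the right fibre is the set of bimodule maps $I(f)\to M$. ∎

### 3.3. Proof of the theorem

Let $\widetilde{\mathcal M}$ be the homotopy fibre of $I\colon\mathcal M\to B\mathrm{Aut}(M)$. It is the space of pairs $(f,\alpha)$, where $f\in\mathcal M$ and $\alpha\colon I(f)\to M$ is a bimodule isomorphism.

Let $\mathcal S$ be the space of pairs $(f,u)$, where $f\in\mathcal M$ and $u\in\mathrm{Sq}(f,s)$ is a pullback square
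$$\begin{array}{ccc}Y&\longrightarrow&C\\ {\scriptstyle f}\downarrow\ \ &&\ \ \downarrow{\scriptstyle s}\\ C&\xrightarrow{\ \kappa\ }&K\end{array}$$
in $\mathrm{Alg}_{/C}$. Consider the maps
$$\mathrm{Map}_{\mathrm{Alg}_{/C}}(C,K)\xleftarrow{\ p\ }\mathcal S\xrightarrow{\ q\ }\widetilde{\mathcal M},\qquad p(f,u)=\kappa,\quad q(f,u)=(f,I(u)).$$

*The map $p$ is an equivalence.* Each $\kappa$ has a contractible space of completions to a pullback square. The left side $f$ of such a square automatically lies in $\mathcal M$. Indeed, the square identifies $\operatorname{fib}(f)$ with $\operatorname{fib}(s)$. Since it is a square of algebras over $C$, it identifies $I(f)$ with $M$ as $\pi_0C$-bimodules.

*The map $q$ is an equivalence.* It is a map over $\mathcal M$, so we may fix $f\in\mathcal M$. By (F3), a square $u\in\mathrm{Sq}(f,s)$ is a pullback exactly when $\operatorname{fib}(f)\to\operatorname{fib}(s)$ is an equivalence. Both fibres have homotopy only in degree $n$, so this happens exactly when $I(u)$ is an isomorphism. Proposition 3 therefore identifies the space of pullback squares $f\to s$ with the set of bimodule isomorphisms $I(f)\to M$, as required.

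This proves the fibre sequence, with the stated first map.

*The action.* Apply Proposition 3 with $f=s$. It shows that the space of self-maps of $K$ under and over $C$ is the discrete monoid of bimodule endomorphisms of $M$. So $\mathrm{Aut}(M)$ acts on $s$. An automorphism $\sigma$ acts by the unique self-map inducing $\sigma$ on $M$, namely $\mathrm{id}_C\vee\Sigma^{n+1}H\sigma$.

Composing a square $u$ with this self-map replaces $\kappa$ by $(\mathrm{id}_C\vee\Sigma^{n+1}H\sigma)\circ\kappa$, and replaces $I(u)$ by $\sigma\circ I(u)$. Thus $p$ and $q$ are equivariant. Finally, $\widetilde{\mathcal M}\to\mathcal M$ is a principal $\mathrm{Aut}(M)$-bundle for the action $\alpha\mapsto\sigma\alpha$. Hence
$$\pi_0\mathcal M\cong\pi_0\widetilde{\mathcal M}/\mathrm{Aut}(M)\cong\pi_0\mathrm{Map}_{\mathrm{Alg}_{/C}}(C,K)/\mathrm{Aut}(M).\qquad∎$$

## 4. The formulation of Dugger and Shipley

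In [DS], $R$ is a commutative symmetric ring spectrum, and $R$-algebras carry the model structure of [SS]. The algebra $C$ has $\pi_iC=0$ for $i\ge n$, and need not be fibrant or cofibrant. Their space $\mathcal M(C+(M,n))$ is the nerve of a category. Its morphisms are weak equivalences over $C$, and its objects are the maps $f\colon Y\to C$ such that:

1. $\pi_iY=0$ for $i>n$;
2. $\pi_iY\to\pi_iC$ is an isomorphism for $i<n$;
3. $\pi_nY\cong M$ as a bimodule.

Since $\pi_iC=0$ for $i\ge n$, the long exact sequence gives bimodule isomorphisms $\pi_i\operatorname{fib}(f)\cong\pi_iY$ for $i\ge n$. It also shows that condition 2 holds exactly when $\operatorname{fib}(f)$ is $n$-connective. So these objects are precisely our extensions of type $(M,n)$.

The remaining comparison is the usual passage from a model category to its $\infty$-category.

- The model category of $R$-algebras presents $\mathrm{Alg}$, by rectification of associative algebras [HA, 4.1.8.4].
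- This model category is right proper, because its fibrations, weak equivalences and pullbacks are those of symmetric spectra [HSS, §5.5]. In a right proper model category, the slice over any object presents the $\infty$-categorical slice. See [Ci, 7.6.13] for a fibrant object, and [Re, §2] for invariance under fibrant replacement. So the homotopy function complex in [DS] is our $\mathrm{Map}_{\mathrm{Alg}_{/C}}(C,K)$.
- The nerve of the weak equivalences in a model category is the space of objects and equivalences of its $\infty$-category [DK, 2.3]. Restricting to the components just described gives $\mathcal M(C+(M,n))\simeq\mathcal M$.

Any point-set model of $C\vee\Sigma^{n+1}HM$ satisfies (K), since its relative homotopy over $C$ is the bimodule $M$ in degree $n+1$. So different constructions of square-zero extensions need not be compared. The theorem therefore gives both assertions of [DS, Theorem 8.1]. Taking $R$ to be the sphere spectrum gives the main theorem and corollary stated in their introduction.

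## 5. Remarks

**The $k$-invariant is the unit.** Let $f\colon Y\to C$ be an extension, and put $A=\pi_0C$. The unit $\eta_f$ of (2) is a square of algebras
$$\begin{array}{ccc}Y&\longrightarrow&HA\\ \downarrow&&\downarrow\\ C&\longrightarrow&HA\oplus\Sigma^{n+1}HI(f).\end{array}$$
It is functorial in $f$. It is a pullback because $L\eta_f$ is an isomorphism. Its bottom map is the $k$-invariant, in the form taken over $HA$.

**Existence and uniqueness of $K$.** Pulling back $G(A,M)\to G(A,0)$ along $\eta\colon\mathrm{id}_C\to G(A,0)$ constructs a map $s$ with property (K). By Proposition 3, any two such maps are related by an equivalence inducing the identity of $M$, and the space of such equivalences is contractible.

**Other operads.** The functor $L$ is symmetric monoidal, and (F3) and (F4) hold for algebras over any $\infty$-operad. Section 3 therefore proves the theorem for connective algebras over any one-coloured $\infty$-operad $\mathcal O$. One replaces "algebra $A$ with a bimodule $M$" by "$\mathcal O$-algebra $(A,M)$ in $\mathcal P$", and takes $K$ from the previous remark. For $E_m$ with $2\le m\le\infty$, such a pair is a commutative $R_0$-algebra with a module.
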